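\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amssymb}
\title{Ferromagnetic ordering of energy levels at large spin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Rem}{\mathcal{R}}
\newcommand{\Hs}{\mathcal{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}
\begin{abstract}
Nachtergaele, Spitzer and Starr conjectured that the least energy of a Heisenberg ferromagnet at given total spin decreases when the total spin increases. This is true for chains and false for some rings of spins $1/2$. We prove that it holds for classical spins on every weighted graph. For quantum spins of magnitude at least $s\geq1$, we prove it up to a factor $1+C/s$, where $C$ is an absolute constant. To this end, we show that the quantum and classical levels agree up to such a factor, uniformly in the graph and in the total spin. We apply these results to the two-row case of Alon's $2/3$ conjecture on the interchange process, which we establish for all graphs made of large classes of twin vertices.
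\end{abstract}
\maketitle
\noindent
Math. Classification (MSC 2020): 82B10, 82B20, 22E70, 60J27.

\section{Introduction}
The Hamiltonian of an isotropic magnet commutes with rotations. It therefore has a least eigenvalue $E(S)$ for each value $S$ of the total spin, and one would like to know how these levels are arranged. For antiferromagnets on bipartite graphs, the basic result is due to Lieb and Mattis~\cite{lm}.

For ferromagnets, Nachtergaele, Spitzer and Starr~\cite{nss} conjectured that $E(S)$ always decreases with $S$. They named this property \emph{ferromagnetic ordering of energy levels}. It holds for open chains with arbitrary spins~\cite{nss,ns} and for any fixed number of low levels in large boxes~\cite{nss2}. Aldous' conjecture, proved by Caputo, Liggett and Richthammer~\cite{clr}, puts the first excited level in the predicted place on every graph. The full conjecture is nevertheless false, as Spitzer, Starr and Tran~\cite{sst} found on even rings of spins $1/2$.

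Recently, Alon~\cite{alon} proposed to measure such failures by a multiplicative constant. He works with the interchange process on $n$ vertices, whose representations with two rows describe the ferromagnet of spins $1/2$. He proves that the least eigenvalues follow the dominance order of Young diagrams up to a factor $n^3$. He conjectures that the factor $3/2$ suffices, and proves it when the weight of each edge $ij$ depends only on $\max(i,j)$.

This leads to the following question: \emph{``How far from ordered can the levels of a ferromagnet be, and does the defect disappear for large spins, independently of the graph?''}

We show that, if all spins are at least $s\geq1$, then $E(S')\leq(1+C/s)E(S)$ whenever $S<S'$. The constant $C$ depends neither on the graph, nor on the spins, nor on $S$ and $S'$. The coherent state bounds of Lieb~\cite{lieb} are not suited to such a statement. Their error is additive and grows with the sum of all couplings, whereas $E(S)$ may be arbitrarily small compared with that sum.

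In Section~\ref{sec.classical}, we prove that the classical levels are exactly ordered. In Section~\ref{sec.lower}, we extract a classical configuration from each quantum eigenvector. The converse step takes most of the work and occupies Section~\ref{sec.build}, which ends with the main theorem.

Section~\ref{sec.examples} shows that our comparison of quantum and classical levels has the best possible order. It also derives Alon's conjecture for two-row diagrams on graphs whose twin classes are large, with a factor that tends to $1$. We do not prove his conjecture for arbitrary graphs of spins $1/2$, nor for diagrams with more rows.

\section{Definitions and notations}
We fix sites $1,\ldots,n$, symmetric weights $w_{ij}\geq0$ and integers $k_i\geq1$. The site $i$ carries the spin $s_i=k_i/2$, and $S_{\max}=\sum_is_i$. Hermitian products are linear in their second argument. The letter $C$ denotes absolute constants, and $A\lesssim B$ means $A\leq CB$.

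\subsection{Quantum levels}
We attach to the site $i$ a set $I_i$ of $k_i$ \emph{slots}, each carrying a copy of $\C^2$. The state space
\[
\Hs=\bigotimes_i\mathrm{Sym}^{k_i}\C^2
\]
consists of the tensors that are symmetric in every $I_i$. Let $\mathbf S_i$ be the spin operator of the site $i$, and let $(\alpha\beta)$ be the transposition of two slots. The Hamiltonian is $H=\sum_{i<j}w_{ij}h_{ij}$, where
\begin{equation}\label{eq.h}
h_{ij}=2(s_is_j-\mathbf S_i\cdot\mathbf S_j)
=\sum_{\alpha\in I_i,\ \beta\in I_j}\bigl(1-(\alpha\beta)\bigr).
\end{equation}
Thus $h_{ij}$ is the largest eigenvalue of the Casimir operator $(\mathbf S_i+\mathbf S_j)^2$ minus that operator.

We call $S$ \emph{admissible} if $S(S+1)$ is an eigenvalue of the total Casimir operator $(\sum_i\mathbf S_i)^2$. The admissible values form a progression of step $1$ ending at $S_{\max}$. We write $\Hs_S$ for the corresponding eigenspace and $E(S)$ for the least eigenvalue of $H$ on it. Note that $E(S_{\max})=0$.

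\subsection{Classical levels}
A \emph{configuration} is a family $x=(x_1,\ldots,x_n)$ of unit vectors of $\R^3$. We set
\[
d_{ij}=\frac{1-x_i\cdot x_j}{2}=\frac{|x_i-x_j|^2}{4}
\]
and define its magnetization and its energy by
\[
M(x)=\sum_is_ix_i,\qquad \E(x)=\sum_{i<j}w_{ij}k_ik_j\,d_{ij}.
\]
The values of $|M|$ fill an interval ending at $S_{\max}$. For $S$ in that interval, let
\[
e(S)=\min\{\E(x):|M(x)|=S\}.
\]
Our error terms will be expressed through
\[
\Rem(x)=\sum_{i<j}w_{ij}\max(k_i,k_j)\,d_{ij}.
\]

\subsection{Product vectors}
Let $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ be the Pauli matrices. The \emph{direction} of a unit vector $v\in\C^2$ is the unit vector $\langle v,\sigma v\rangle\in\R^3$. Orthogonal vectors have opposite directions.

Let $\varepsilon$ be a unit antisymmetric vector of $\C^2\otimes\C^2$. It is invariant under $SU(2)$, and $1-(\alpha\beta)$ is twice the projection onto $\varepsilon$ in the slots $\alpha,\beta$. If $v_i$ and $v_j$ have directions $x_i$ and $x_j$, then
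\begin{equation}\label{eq.singlet}
2|\langle\varepsilon,v_i\otimes v_j\rangle|^2=1-|\langle v_i,v_j\rangle|^2=d_{ij}.
\end{equation}

\section{Ordering classical levels}\label{sec.classical}
We average the second variation of the energy over the conformal vector fields of the sphere. This device goes back to Lawson and Simons~\cite{ls}, and Leung~\cite{leung} used it for harmonic maps into spheres.

\begin{lem}\label{lem.nomin}
Every local minimum of $\E$ has zero energy.
\end{lem}
\begin{proof}
For $\xi,y\in\R^3$ with $|\xi|<1$ and $|y|=1$, let
\[
P(\xi,y)=\frac{1-|\xi|^2}{|y+\xi|^2},\qquad T_\xi y=\xi+P(\xi,y)(y+\xi).
\]
Then $|T_\xi y|=1$, $T_0y=y$ and
\[
|T_\xi y-T_\xi y'|^2=P(\xi,y)P(\xi,y')\,|y-y'|^2.
\]
Since $P(\xi,y)=1-2\xi\cdot y+4(\xi\cdot y)^2-2|\xi|^2+O(|\xi|^3)$, the quadratic part of $P(\xi,x_i)P(\xi,x_j)$ is
\[
4(\xi\cdot x_i)^2+4(\xi\cdot x_j)^2+4(\xi\cdot x_i)(\xi\cdot x_j)-4|\xi|^2.
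\]
Its Laplacian in $\xi$ equals $8x_i\cdot x_j-8=-16d_{ij}$. The Laplacian of $\xi\mapsto\E(T_\xi x_1,\ldots,T_\xi x_n)$ at the origin is therefore
\[
-16\sum_{i<j}w_{ij}k_ik_j\,d_{ij}^2.
\]
At a local minimum, this number is nonnegative. Hence $w_{ij}d_{ij}=0$ for all $i<j$.
\end{proof}

\begin{thm}\label{thm.classical}
If $S<S'$ are values of $|M|$, then $e(S')\leq e(S)$. The inequality is strict unless $e(S)=0$.
\end{thm}
\begin{proof}
Consider the minimum of $\E$ on the compact set $\{|M|\leq S'\}$. If it is positive, Lemma~\ref{lem.nomin} shows that it is attained only where $|M|=S'$. Thus $e(S')<e(S)$.

If it is zero, a minimizer is constant on each connected component of the graph of positive weights. We rotate the components separately until they all have the same direction. The energy remains zero and $|M|$ moves continuously to $S_{\max}$, so that it takes the value $S'$. Thus $e(S')=0$.
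\end{proof}

\section{Bounding quantum levels from below}\label{sec.lower}
We test the eigenvalue equation against the product vector closest to an eigenvector. Its magnetization is given by the moment map computation of Kempf and Ness~\cite{kn}.

\begin{prop}\label{prop.lower}
For every admissible $S$, there is a configuration $x$ such that $|M(x)|=S$ and
\[
E(S)\geq\E(x)-\Rem(x).
\]
\end{prop}
\begin{proof}
Let $\psi\in\Hs_S$ be a highest weight vector with $H\psi=E(S)\psi$. For $v_1,\ldots,v_n\in\C^2$, write
\[
\mathbf v=\bigotimes_iv_i^{\otimes k_i},\qquad f(v)=\langle\psi,\mathbf v\rangle.
\]
Choose unit vectors $v_i$ that maximize $|f|$, and let $x_i$ be their directions. As the vectors $\mathbf v$ span $\Hs$, we have $f(v)\neq0$.

For $X\in\mathfrak{sl}_2(\C)$, the function
\[
t\in\C\mapsto\log|f(e^{tX}v)|-\sum_ik_i\log\|e^{tX}v_i\|
\]
is maximal at $0$. Therefore
\[
\langle X^*\psi,\mathbf v\rangle=f(v)\sum_ik_i\langle v_i,Xv_i\rangle.
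\]
The left hand side equals $2Sf(v)$ for $X=\sigma_3$ and vanishes for $X=\sigma_1-i\sigma_2$. This gives $M(x)=(0,0,S)$.

Now fix $i\neq j$ and slots $\alpha\in I_i$, $\beta\in I_j$. Let $u_i\perp v_i$ and $u_j\perp v_j$ be unit vectors. For $\tau\in\C^2\otimes\C^2$, let $\mathbf v[\tau]$ be obtained from $\mathbf v$ by putting $\tau$ in the slots $\alpha,\beta$, and set
\[
\ell(\tau)=\langle\psi,\mathbf v[\tau]\rangle/f(v),\qquad b=\ell(u_i\otimes u_j).
\]
Replacing $v_i$ by $v_i+zu_i$ and $v_j$ by $v_j+z'u_j$ multiplies $f(v)$ by a polynomial $Q(z,z')$. By maximality,
\[
|Q(z,z')|^2\leq(1+|z|^2)^{k_i}(1+|z'|^2)^{k_j}.
\]
The linear terms of $Q$ must vanish. Since $\psi$ is symmetric in $I_i$ and in $I_j$, this means that $\ell(u_i\otimes v_j)=\ell(v_i\otimes u_j)=0$. By the same symmetry, the coefficient of $zz'$ in $Q$ is $k_ik_jb$.

We average the second order inequalities at $(z,z')$ and at $(\sqrt{-1}\,z,-\sqrt{-1}\,z')$. The terms in $z^2$ and $z'^2$ cancel, and we get
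\[
2\Re(k_ik_jb\,zz')\leq k_i|z|^2+k_j|z'|^2
\]
for all $z,z'$. Hence $|b|\leq(k_ik_j)^{-1/2}$.

Let $c=\langle\varepsilon,v_i\otimes v_j\rangle$. In the orthonormal basis $\{v_i,u_i\}\otimes\{v_j,u_j\}$, the coefficient of $\varepsilon$ on $v_i\otimes v_j$ is $\bar c$. By~\eqref{eq.singlet}, its coefficient on $u_i\otimes u_j$ has modulus $|c|$. It follows that
\[
\Re\frac{\langle\psi,(1-(\alpha\beta))\mathbf v\rangle}{f(v)}
=\Re\bigl(2c\,\ell(\varepsilon)\bigr)\geq2|c|^2(1-|b|)=d_{ij}(1-|b|).
\]
As $E(S)=\langle\psi,H\mathbf v\rangle/f(v)$, Formula~\eqref{eq.h} yields
\[
E(S)\geq\sum_{i<j}w_{ij}\bigl(k_ik_j-\sqrt{k_ik_j}\bigr)d_{ij}\geq\E(x)-\Rem(x).\qedhere
\]
\end{proof}

\section{Building states of prescribed spin}\label{sec.build}
Our trial states will be projections of product vectors onto invariant tensors. Their energy is governed by the change in the norm of that projection when two slots are removed. We first estimate this change.

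\subsection{Balanced families}
Let $I$ be a set of $K\geq2$ slots, with $K$ even. Let $(v_\alpha)_{\alpha\in I}$ be unit vectors of $\C^2$ whose directions are \emph{balanced}, that is, $\sum_\alpha x_\alpha=0$. For $A\subset I$, let
\begin{equation}\label{eq.ZA}
Z_A=\Bigl\|P_0\bigotimes_{\alpha\in A}v_\alpha\Bigr\|^2
=\int_{SU(2)}\prod_{\alpha\in A}\langle v_\alpha,gv_\alpha\rangle\,dg,
\end{equation}
where $P_0$ is the orthogonal projection onto invariant tensors. We write $Z=Z_I$.

The matrix $\sum_\alpha x_\alpha x_\alpha^T$ is nonnegative and has trace $K$. The quadratic form
\[
p\in\R^3\mapsto\sum_\alpha|p\times x_\alpha|^2=K|p|^2-\sum_\alpha(p\cdot x_\alpha)^2
\]
thus has its eigenvalues in $[0,K]$, and the two largest are at least $K/2$. We call $J$ the least one. After a rotation, we may assume that it corresponds to the third axis. Writing $x_\alpha=(y_\alpha,z_\alpha)\in\R^2\times\R$, we then have
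\begin{equation}\label{eq.moments}
\sum_\alpha y_\alpha=0,\qquad\sum_\alpha z_\alpha=0,\qquad
\sum_\alpha z_\alpha y_\alpha=0,\qquad\sum_\alpha|y_\alpha|^2=J.
\end{equation}
The number $J$ may remain bounded when $K$ is large. In that case the integral~\eqref{eq.ZA} does not concentrate near $g=\pm1$, and a Gaussian approximation is not sufficient.

For $q$ in the unit disc of $\R^2$ and $\varphi\in[0,2\pi]$, let $\rho=\sqrt{1-|q|^2}$ and
\[
p_t=(tq,\rho\sin\varphi)\in\R^3,\qquad -1\leq t\leq1.
\]
We parametrize $SU(2)$ by $g=\rho\cos\varphi+i\,p_1\cdot\sigma$. The Haar measure is then $dg=d\varphi\,d^2q/(2\pi^2)$. Set
\[
\gamma_\alpha(t)=\rho\cos\varphi+i\,p_t\cdot x_\alpha,\qquad
F_A(t)=\prod_{\alpha\in A}\gamma_\alpha(t),\qquad F=F_I,
\]
so that $Z_A=\int F_A(1)\,dg$. We shall also use
\[
N=K|q|^2+J\sin^2\varphi,\qquad\eta=|q|+|\sin\varphi|,\qquad G=\frac1{K\sqrt{1+J}}.
\]
Note that $|p_t|\leq\eta$ and $J\eta^2\leq2N$.

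For functions of $(t,q,\varphi)$, the notation $U\preceq V$ will mean
\[
|U|\leq C\,V\,(1+N)^Ce^{-N/8}.
\]
Powers of $N$ may thus be dropped from $V$. Integrating separately in $q$ and $\varphi$, we see that
\begin{equation}\label{eq.int}
U\preceq1\quad\Longrightarrow\quad\int|U|\,dg\lesssim\int e^{-N/16}\,dg\lesssim G.
\end{equation}

\subsection{Some estimates}
Let
\[
\delta_\alpha=1-|\gamma_\alpha|^2=(1-t^2)|q|^2+|p_t\times x_\alpha|^2\in[0,1],
\qquad\Delta=\sum_{\alpha\in I}\delta_\alpha.
\]

\begin{lem}\label{lem.point}
We have $N/4\leq\Delta\leq N$. If $|A|\geq K-2$, then $F_A\preceq1$. If moreover $|A|$ is even, then $F_A-|F_A|\preceq\eta$.
\end{lem}
\begin{proof}
The bounds on the eigenvalues give
\[
\tfrac12K|q|^2+J\rho^2\sin^2\varphi\leq\Delta\leq N.
\]
Since $N\leq2K|q|^2+J\rho^2\sin^2\varphi$, the first assertion follows. The second one results from
\[
|F_A|=\prod_{\alpha\in A}(1-\delta_\alpha)^{1/2}\leq e^{1-\Delta/2}.
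\]

For the third one, we may assume that $\eta\leq1/4$. Then $r=\rho\cos\varphi$ satisfies $|r|\geq15/16$, and $r^{|A|}>0$. We may thus also assume that $p_t\neq0$. Let $\theta=\arctan(|p_t|/r)$ and $u_\alpha=p_t\cdot x_\alpha/|p_t|$. The argument of $\gamma_\alpha/r$ is $\arctan(u_\alpha\tan\theta)$. From
\[
\frac{\partial}{\partial\theta}\bigl(\arctan(u\tan\theta)-u\theta\bigr)
=\frac{u(1-u^2)\sin^2\theta}{1-(1-u^2)\sin^2\theta},
\]
we deduce that
\[
|\arctan(u_\alpha\tan\theta)-u_\alpha\theta|\lesssim(1-u_\alpha^2)|p_t|^3\leq\eta\,\delta_\alpha.
\]
The sum of the $u_\alpha$ over $I$ vanishes, so their sum over $A$ has modulus at most $2$. Hence $F_A$ has an argument of modulus at most $C\eta(1+\Delta)$, and the assertion follows.
\end{proof}

At $t=0$, the product $F$ has a probabilistic meaning. Let $W$ be a sum of independent Bernoulli variables with means $(1+z_\alpha)/2$, and let $\pi_j$ be the probability that $W=K/2+j$. As
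\[
\gamma_\alpha(0)=\rho\Bigl(\frac{1+z_\alpha}2e^{i\varphi}+\frac{1-z_\alpha}2e^{-i\varphi}\Bigr),
\]
we have
\begin{equation}\label{eq.bern}
\int F(0)\,e^{-2ij\varphi}\,dg=\frac{2\pi_j}{K+2}.
\end{equation}
By~\eqref{eq.moments}, $W$ has mean $K/2$ and variance $J/4$. We use the following theorem of Darroch~\cite{darroch} (see also~\cite{js}): if the mean of a sum of independent Bernoulli variables is an integer, then it is a most probable value. Together with Chebyshev's inequality, it gives
\begin{equation}\label{eq.mode}
\pi_0=\max_j\pi_j\gtrsim(1+J)^{-1/2}.
\end{equation}

We transfer this information to the numbers
\[
T_j=\int F(1)\,e^{-2ij\varphi}\,dg.
\]
They are real, since $(q,\varphi)\mapsto(-q,-\varphi)$ conjugates the integrand, and $T_0=Z$.

\begin{lem}\label{lem.twist}
We have
\[
\Bigl|Z-\frac{2\pi_0}{K+2}\Bigr|\lesssim\frac{1+J}{K}\,G
\qquad\text{and}\qquad T_{\pm1}\leq Z+\frac{CG}{K}.
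\]
\end{lem}
\begin{proof}
Changing $q$ into $-q$ exchanges $F(1)$ and $F(-1)$. For any continuous function $\chi$ of $\varphi$, Taylor's formula thus gives
\begin{equation}\label{eq.taylor}
\int\bigl(F(1)-F(0)\bigr)\chi\,dg=\frac12\int_{-1}^1(1-|t|)\int F''(t)\,\chi\,dg\,dt.
\end{equation}
Let $a_\alpha=q\cdot y_\alpha$, so that $\gamma_\alpha'=ia_\alpha$ and
\[
F''=-\sum_{\alpha\neq\beta}a_\alpha a_\beta F_{I\setminus\{\alpha,\beta\}}.
\]
By~\eqref{eq.moments},
\begin{equation}\label{eq.cancel}
\sum_\alpha a_\alpha\bar\gamma_\alpha=-it\sum_\alpha a_\alpha^2,
\qquad\sum_\alpha a_\alpha^2\leq J|q|^2\leq N.
\end{equation}
We multiply each term of $F''$ by $1=(\bar\gamma_\alpha\gamma_\alpha+\delta_\alpha)(\bar\gamma_\beta\gamma_\beta+\delta_\beta)$ and expand. This yields $F''=BF-R$, where
\begin{align*}
B&=-\sum_{\alpha\neq\beta}a_\alpha a_\beta\bar\gamma_\alpha\bar\gamma_\beta
=t^2\Bigl(\sum_\alpha a_\alpha^2\Bigr)^2+\sum_\alpha a_\alpha^2\bar\gamma_\alpha^2,\\
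R&=2\sum_\beta a_\beta\delta_\beta F_{I\setminus\{\beta\}}\sum_{\alpha\neq\beta}a_\alpha\bar\gamma_\alpha
+\sum_{\alpha\neq\beta}a_\alpha a_\beta\delta_\alpha\delta_\beta F_{I\setminus\{\alpha,\beta\}}.
\end{align*}
We have $|a_\alpha|\leq|q|$ and $|\Im\bar\gamma_\alpha^2|\leq2\eta$. Lemma~\ref{lem.point} and~\eqref{eq.cancel} then show that
\begin{equation}\label{eq.three}
BF\preceq J|q|^2,\qquad\Im(BF)\preceq J|q|^2\eta,\qquad R\preceq|q|^2+J|q|^3.
\end{equation}
Recall that $|q|^2\leq N/K$. In particular $F''\preceq(1+J)/K$. The first assertion follows from~\eqref{eq.taylor} with $\chi=1$, in view of~\eqref{eq.int} and~\eqref{eq.bern}.

Next, take $\chi=1-e^{-2ij\varphi}$ with $j=\pm1$. Then $|\chi|\leq2\eta$ and $|\Re\chi|\leq2\eta^2$, so that~\eqref{eq.three} gives
\[
\Re(F''\chi)\preceq J|q|^2\eta^2+|q|^2.
\]
As $J\eta^2\leq2N$, we obtain $\Re(F''\chi)\preceq1/K$. Taking real parts in~\eqref{eq.taylor}, we get
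\[
Z-T_j\geq\frac{2(\pi_0-\pi_j)}{K+2}-\frac{CG}{K}.
\]
The first term on the right is nonnegative by~\eqref{eq.mode}.
\end{proof}

\begin{lem}\label{lem.Z}
Every balanced family satisfies $Z\gtrsim G$.
\end{lem}
\begin{proof}
Where $N\leq1/2$, we have $|F(1)|^2\geq1-\Delta\geq1/2$. This region contains the points with $|q|^2\leq1/(4K)$ and $\sin^2\varphi\leq1/(4+4J)$, so that $\int|F(1)|\,dg\gtrsim G$. If $J>0$, Lemma~\ref{lem.point} and the inequality $\eta\leq\sqrt{2N/J}$ give
\[
\int\bigl|F(1)-|F(1)|\bigr|\,dg\lesssim G/\sqrt J.
\]
The lemma thus holds when $J$ exceeds an absolute constant $J_0$.

If $J\leq J_0$, it follows from Lemma~\ref{lem.twist} and~\eqref{eq.mode}, provided that $K$ exceeds an absolute constant $K_0$.

For each of the remaining values of $K$, the balanced families form a compact set. It is then enough to check that $Z>0$. No direction occurs more than $K/2$ times. Number the slots so that equal directions are consecutive, and pair the slot $l$ with the slot $l+K/2$. Paired slots have distinct directions. By~\eqref{eq.singlet}, the invariant tensor obtained by putting $\varepsilon$ on every pair is not orthogonal to $\bigotimes_\alpha v_\alpha$.
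\end{proof}

\subsection{Removing two slots}
\begin{prop}\label{prop.ratio}
Let $\alpha\neq\beta$ be two slots of a balanced family. Assume that each of the directions $x_\alpha$ and $x_\beta$ occurs at least $k$ times in the family. Then
\[
Z_{I\setminus\{\alpha,\beta\}}\leq\Bigl(1+\frac Ck\Bigr)Z.
\]
\end{prop}
\begin{proof}
Set $A=I\setminus\{\alpha,\beta\}$ and $\kappa=\min(1,\sqrt{J/k})$. By~\eqref{eq.moments}, both $|y_\alpha|$ and $|y_\beta|$ are at most $\kappa$. Let $\zeta=|q|+\kappa|\sin\varphi|$. Since $k\leq K$, we have
\[
\zeta^2\leq2N/k,\qquad\kappa\eta\leq\zeta.
\]

Choose $\nu_\alpha=\pm1$ such that $\nu_\alpha z_\alpha\geq0$, and let $b_\alpha=(1-|z_\alpha|)/2\leq\kappa^2/2$. The function $c_\alpha=\gamma_\alpha(1)e^{-i\nu_\alpha\varphi}$ has modulus at most $1$ and equals
\[
\rho\bigl(1-b_\alpha+b_\alpha e^{-2i\nu_\alpha\varphi}\bigr)+i(q\cdot y_\alpha)e^{-i\nu_\alpha\varphi}.
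\]
Therefore
\begin{align*}
|1-\Re c_\alpha|&\lesssim|q|^2+\kappa^2\sin^2\varphi+\kappa|q||\sin\varphi|\leq\zeta^2,\\
|\Im c_\alpha|&\lesssim\kappa^2|\sin\varphi|+\kappa|q|=\kappa\zeta.
\end{align*}
The same bounds hold for $c_\beta$, and hence for the product $c_\alpha c_\beta$. With Lemma~\ref{lem.point}, they give
\[
\Re\bigl(F_A(1)(1-c_\alpha c_\beta)\bigr)\preceq\zeta^2+\eta\kappa\zeta,
\]
and the right hand side may be replaced by $1/k$.

Finally, let $j=(\nu_\alpha+\nu_\beta)/2\in\{-1,0,1\}$. Then $F_A(1)c_\alpha c_\beta=F(1)e^{-2ij\varphi}$. By~\eqref{eq.int} and Lemma~\ref{lem.twist},
\[
Z_A\leq T_j+\frac{CG}k\leq Z+\frac{CG}K+\frac{CG}k.
\]
We conclude with Lemma~\ref{lem.Z}.
\end{proof}

\subsection{The main theorem}
We return to the ferromagnet.

\begin{prop}\label{prop.upper}
If $S$ is admissible and $|M(x)|=S$, then
\[
E(S)\leq\E(x)+C\,\Rem(x).
\]
\end{prop}
\begin{proof}
Put the same unit vector $v_i$, of direction $x_i$, in all slots of the site $i$. If $S>0$, add $2S$ auxiliary slots that carry one unit vector of direction $-M(x)/S$. We obtain a balanced family $(v_\alpha)_{\alpha\in I}$, whose size $2S_{\max}+2S$ is even.

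By Lemma~\ref{lem.Z}, the vector $\Psi=P_0\bigotimes_\alpha v_\alpha$ is not zero. It is an invariant vector of $\Hs\otimes\mathrm{Sym}^{2S}\C^2$, so it belongs to $\Hs_S\otimes\mathrm{Sym}^{2S}\C^2$. Hence
\[
E(S)\leq\langle\Psi,(H\otimes1)\Psi\rangle/Z.
\]

Let $i\neq j$, $\alpha\in I_i$ and $\beta\in I_j$. The projection onto $\varepsilon$ in these two slots commutes with $P_0$, and $P_0(\varepsilon\otimes\tau)=\varepsilon\otimes P_0\tau$ for every tensor $\tau$ on the other slots. By~\eqref{eq.singlet} and Proposition~\ref{prop.ratio},
\[
\frac{\langle\Psi,(1-(\alpha\beta))\Psi\rangle}{Z}
=d_{ij}\frac{Z_{I\setminus\{\alpha,\beta\}}}{Z}
\leq d_{ij}\Bigl(1+\frac C{\min(k_i,k_j)}\Bigr).
\]
It remains to sum these inequalities according to~\eqref{eq.h}.
\end{proof}

\begin{thm}\label{thm.main}
There is an absolute constant $C$ with the following properties. For all weights $w_{ij}\geq0$, all spins $s_i\geq s$ and every admissible $S$,
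\begin{equation}\label{eq.main}
\Bigl(1-\frac1{2s}\Bigr)e(S)\leq E(S)\leq\Bigl(1+\frac Cs\Bigr)e(S).
\end{equation}
If $s\geq1$, then all admissible values $S<S'$ satisfy
\[
E(S')\leq\Bigl(1+\frac Cs\Bigr)E(S).
\]
\end{thm}
\begin{proof}
As $\Rem\leq\E/(2s)$, Propositions~\ref{prop.lower} and~\ref{prop.upper} give~\eqref{eq.main}. By Theorem~\ref{thm.classical},
\[
E(S')\leq\Bigl(1+\frac Cs\Bigr)e(S')\leq\Bigl(1+\frac Cs\Bigr)e(S)\leq\frac{1+C/s}{1-1/(2s)}\,E(S).
\]
For $s\geq1$, the last factor is at most $1+(2C+1)/s$.
\end{proof}

\section{Examples}\label{sec.examples}
\subsection{Two sites}
Take $n=2$, $w_{12}=1$ and $s_1=s_2=s$. Then
\[
E(S)=2s(2s+1)-S(S+1),\qquad e(S)=4s^2-S^2.
\]
In particular $E(0)=(1+\frac1{2s})e(0)$. The order $1/s$ of the relative error in~\eqref{eq.main} thus cannot be improved.

\subsection{The interchange process}
Consider a graph on $D$ vertices with nonnegative weights $\omega_{\alpha\beta}$, and let
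\[
L=\sum_{\alpha<\beta}\omega_{\alpha\beta}\bigl(1-(\alpha\beta)\bigr).
\]
Denote by $\lambda(\mu)$ the least eigenvalue of $L$ in the Specht module of a partition $\mu$ of $D$. Alon's conjecture~\cite[Conjecture~1.5]{alon} states that $\lambda(\tau)\geq\frac23\lambda(\mu)$ whenever $\mu$ dominates $\tau$.

We say that a partition $I_1,\ldots,I_n$ of the vertices consists of \emph{twin classes} if $\omega_{\alpha\beta}=w_{ij}$ for all distinct $\alpha\in I_i$ and $\beta\in I_j$, the case $i=j$ included. The number of classes and the weights $w_{ij}$ are arbitrary.

\begin{thm}
Assume that the vertices split into twin classes of size at least $k\geq8$. Then, for $0\leq m'<m\leq D/2$,
\[
\lambda([D-m',m'])\leq\Bigl(1+\frac Ck\Bigr)\lambda([D-m,m]).
\]
In particular, Alon's inequality holds on such graphs for all two-row diagrams once $k$ exceeds an absolute constant.
\end{thm}
\begin{proof}
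Set $S=D/2-m$ and $S'=D/2-m'$. By Schur--Weyl duality, $\lambda([D-m,m])$ is the least eigenvalue of $L$ on the vectors of total spin $S$ in $(\C^2)^{\otimes D}$.

The Casimir operators of the classes commute with $L$ and with the total spin. Let $D_i=|I_i|$, and consider their joint eigenspace in which the class $i$ has spin $k_i/2$, where $k_i=D_i-2l_i\geq0$. On this space, $L$ is a direct sum of copies of $c+H$. Here $H$ is the Hamiltonian with spins $k_i/2$, the sites with $k_i=0$ being omitted, and
\[
c=\sum_iw_{ii}\,l_i(D_i-l_i+1)+\frac12\sum_{i<j}w_{ij}(D_iD_j-k_ik_j).
\]
Choose the $k_i$ so that $\lambda([D-m,m])=c+E(S)$.

Assume first that $2S'>\sum_ik_i$. We raise some of the $k_i$ by steps of $2$, keeping $k_i\leq D_i$, until their sum equals $2S'$. This does not increase $c$, and the new Hamiltonian vanishes at its maximal spin $S'$. Thus $\lambda([D-m',m'])\leq c$, which is enough.

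Otherwise, $S'$ is admissible for the same $k_i$. We claim that every configuration satisfies
\[
\Rem\leq\frac4k\,(c+\E).
\]
Indeed, if $\min(k_i,k_j)\geq k/2$, then $\max(k_i,k_j)\leq2k_ik_j/k$. If not, then $k_ik_j\leq D_iD_j/2$, and
\[
\max(k_i,k_j)\,d_{ij}\leq\frac{D_iD_j}k\leq\frac4k\cdot\frac{D_iD_j-k_ik_j}2.
\]
Propositions~\ref{prop.lower} and~\ref{prop.upper} now give
\begin{align*}
\lambda([D-m,m])&\geq(1-4/k)\bigl(c+e(S)\bigr),\\
\lambda([D-m',m'])&\leq(1+4C/k)\bigl(c+e(S')\bigr).
\end{align*}
Since $e(S')\leq e(S)$ by Theorem~\ref{thm.classical}, the result follows.
\end{proof}

\end{document}
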